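# An infinite space hierarchy for bracket languages in the streaming model

Claude

*Autonomous unpublished manuscript*

## Abstract

Magniez, Mathieu and Nayak showed that checking parentheses in one pass takes space about $\sqrt n$, and asked how streaming complexity relates to the structure of a formal language. As far as we know, $\sqrt n$ and $n$ have remained the only polynomial rates known for visibly pushdown languages.

We show that there are infinitely many. For every $k\ge2$ there is a visibly pushdown language, described by an XML document type definition, whose randomized one-pass space complexity is $\Omega(n^{1/k})$ and $O(n^{1/k}\log n)$. For any constant number of forward passes it still needs space $\Omega(n^{1/(k+1)})$, while one pass in each direction needs only $O((\log n)^2)$.

These examples come from a classification of *bracket languages*, in which a bracket has a fixed number of parts, like **if–then–else–fi**. The rules of such a language present a group. When this group is residually finite, the one-pass complexity is $O(\log n)$ or, up to a logarithmic factor, $n^{1/k}$ for an integer $k$. For $k\ge3$, this integer is the least number of cuts that split some illegal bracket, trivial in the group, into legal pieces.

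The lower bound holds for every group. It combines $k$ nested information cost arguments with an identity for von Neumann entropy.

## 1 Introduction

A stack checks a nested document in one pass, but may grow as large as the document. Which grammars allow something better, and how much better? Magniez, Mathieu and Nayak [12] raised this question and answered it for $\mathrm{Dyck}(2)$, the language of well-matched parentheses of two types. Its randomized one-pass space complexity is $\sqrt n$ up to logarithmic factors, and drops to $O((\log n)^2)$ when a reverse pass is added. Their lower bound was extended to several forward passes in [5, 7].

Later results found the same few rates. Babu, Limaye, Radhakrishnan and Varma [3] gave logarithmic space algorithms for deterministic linear languages, and a visibly pushdown language [2] that needs linear space. For validating XML against a document type definition (DTD), Konrad and Magniez [9] obtained space $O(\sqrt{n\log n})$ on binary trees and a linear lower bound on ternary trees. In the variable-size sliding window model, Ganardi [6] proved that visibly pushdown languages fall into just three classes. One might therefore expect a short list in the standard model too: polylogarithmic, $\sqrt n$, and linear.

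We show that no finite list exists. Every rate $n^{1/k}$ occurs, already for DTD validation and even when the document is promised to be well-formed (**Corollary 1**).

We also explain where the exponent comes from. A bracket language is given by a finite set $R$ of allowed brackets $s_0s_1\cdots s_d$, whose $d$ gaps are filled recursively. Declaring every allowed bracket equal to $1$ defines a group $G$, and a fingerprint in a finite quotient of $G$ finds every illegal bracket that is nontrivial there. An illegal bracket that is trivial in $G$ must be caught by remembering its letters. What matters is how many cuts split it into pieces that also occur in allowed brackets. For residually finite $G$, this number and one elementary condition on $R$ determine the complexity (**Theorem 5**). In $\mathrm{Dyck}(2)$, the corresponding error is $a\cdot\bar bb\cdot\bar a$, which is trivial in the free group and has two cuts.

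Our one-pass algorithm uses space $O(n^{1/k}\log n)$ and sees every bracket in at most $k$ pieces (**Theorem 1**). Running it in both directions with a different parameter gives the two-pass algorithm (**Theorem 2**). The two-piece case and the use of reversal go back to [9, 12].

The main work is the lower bound (**Theorem 3**). We adapt the information cost method of [4, 12] to make an algorithm forget the same bracket $k$ times, at increasing scales. This gives relations between permutations of the possible pasts of the stream. To use an arbitrary derivation in $G$, we must also be able to conjugate these relations, and an entropy identity shows that we can. The bound extends to several forward passes, with $k+1$ in place of $k$ (**Theorem 4**).

Segoufin and Sirangelo [13] already connected the constant-memory validation problem of [14] with finite groups. Obtaining a representation from an almost invariant density matrix is an idea from operator algebras, used for non-local games by Slofstra and Vidick [15].

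Our bounds on the exponent need not meet when $G$ is not residually finite. We leave that case open, as well as the exact exponent for several forward passes.

## 2 Definitions and preliminaries

**Definition 1** (Bracket language). *Let $d\ge1$, let $\Sigma_0,\dots,\Sigma_d$ be disjoint finite alphabets, and let $R\subseteq\Sigma_0\Sigma_1\cdots\Sigma_d$ be nonempty. Then $L(R)$ is the smallest language that contains the empty word $\epsilon$, and contains $s_0D_1s_1\cdots D_ds_d$ whenever $s_0\cdots s_d\in R$ and $D_1,\dots,D_d\in L(R)$.*

We assume that every letter occurs in some word of $R$. Replacing each letter of $\Sigma_1,\dots,\Sigma_{d-1}$ by a return followed by a call makes $L(R)$ visibly pushdown.

A *tree word* is a word of $L(\Sigma_0\cdots\Sigma_d)$. Its letters group uniquely into *nodes*, each with a *label* $s_0\cdots s_d$ and $d$ *gaps*. A node is *open* between its first and last letters. Its *depth* is the number of open nodes just after its first letter. A label outside $R$ is *forbidden*.

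**Definition 2** (Group, cuts). *Let $G$ be the group generated by the letters, with relations $r=1$ for $r\in R$. A word is* legal *if it is a factor of a word of $R$. The* cut number *of a forbidden label is the least $c$ for which it is a concatenation of $c+1$ legal words.*

*Let $\kappa(R)$ be the least cut number of a forbidden label that is trivial in $G$. Let $\kappa_{\rm fin}(R)$ be the least cut number of one that is trivial in every finite quotient of $G$. An empty minimum is $\infty$.*

Thus $\kappa_{\rm fin}\le\kappa$, with equality when $G$ is residually finite, for instance when it is linear.

**Definition 3** (Rectangular). *$R$ is* rectangular *if $p\sigma,\ p\sigma',\ p'\sigma\in R$ always implies $p'\sigma'\in R$.*

If $R$ is not rectangular, then $\kappa(R)=1$, since $p'\sigma'=(p'\sigma)(p\sigma)^{-1}(p\sigma')$. If $R$ is rectangular, every component of the bipartite graph $\{(p,\sigma):p\sigma\in R\}$ is complete. When also $d=1$, mapping each letter to a generator of order two for its component shows that $\kappa_{\rm fin}(R)=\infty$.

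A streaming algorithm is given an upper bound $n$ on the input length and errs with probability at most $1/3$. Our lower bounds allow nonuniform algorithms with free access to a random tape. For $d\ge2$, knowing the exact length does not help: place the input in the first gap of a new root, and pad the second gap.

**Proposition 1.** *For every $k\ge2$ there is a rectangular set $R_k$ with $d=\kappa(R_k)=\kappa_{\rm fin}(R_k)=k$.*

*Proof.* We build a directed graph with layers $0,\dots,k$. Edges go from each layer to the next, and from layer $k$ to layer $0$. Layer $0$ consists of $o_1,\dots,o_k$. The rest of the graph consists of:

- a *spine* $v_1\to\cdots\to v_k$, with $v_j$ in layer $j$;
- for $2\le j\le k$, a path of new vertices from a vertex $b_j$ in layer $1$ to $v_j$, where we also set $b_1=b_{k+1}=v_1$;
- for $1\le j<k$, a path from $v_{j+1}$ to $o_j$ through new vertices in layers $j+2,\dots,k$, and one edge $v_k\to o_k$;
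- a *bypass* $c_2\to\cdots\to c_k$ of new vertices, with edges $b_j\to c_2$ and $c_k\to o_j$ for all $j$;
- edges $o_j\to b_j$ and $o_j\to b_{j+1}$ for all $j$.

Let $\Sigma_j$ be the set of edges leaving layer $j$. Call a word of $\Sigma_0\cdots\Sigma_k$ a *cycle* if it is a closed path. Each $o_j$ lies on four cycles: start with $b_j$ or $b_{j+1}$, and go through the bypass or through the spine. Let $z$ be the cycle $o_k\to v_1\to\cdots\to v_k\to o_k$, and let $R_k$ consist of all the other cycles.

Every edge of $z$ lies on another cycle, and no other cycle contains two edges of $z$. Hence $z$ has cut number $k$.

We next show that $z=1$ in $G$. Let $P_j$ be the path from $b_j$ to $v_k$, and $Q_j$ the path from $b_j$ to $c_k$. Let $\alpha_j,\alpha'_j$ be the edges from $o_j$ to $b_j,b_{j+1}$. For $j<k$, the four cycles through $o_j$ give
$$\alpha_jP_j=\alpha'_jP_{j+1}\qquad\text{and}\qquad\alpha_jQ_j=\alpha'_jQ_{j+1}.$$
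Therefore $P_1^{-1}Q_1=P_k^{-1}Q_k$. Let $\beta,\beta'$ be the edges from $v_k,c_k$ to $o_k$. The two cycles starting with $\alpha_k$ give $P_k\beta=Q_k\beta'$. So $P_1\beta=Q_1\beta'$, and $z=\alpha'_kP_1\beta=\alpha'_kQ_1\beta'=1$.

Finally, map each edge to the sum of its endpoints in the $\mathbb F_2$-vector space with the vertices as a basis. A label maps to zero exactly when it is a cycle. So $z$ is the only forbidden label that is trivial in all finite quotients, and $\kappa=\kappa_{\rm fin}=k$. Since $\kappa>1$, the set is rectangular. ∎

## 3 Algorithms

Taking a product of finitely many quotients, fix a finite quotient $Q$ of $G$ in which a forbidden label is trivial only if it is trivial in all finite quotients.

We use the following consequence of the method of Lipton and Zalcstein [10], noted in [12] and developed in [11]. In a fixed finitely generated group of integer matrices, one can test whether a word equals $1$ in one pass and space $O(\log n)$, with error at most $1/n$. The test multiplies the matrices modulo a random prime.

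**Lemma 1.** *One pass and space $O(\log n)$ suffice to test whether the input is a tree word all of whose labels are trivial in $Q$.*

*Proof.* Let $F$ be the free group on $f_1,\dots,f_d$, and put $f_0=f_{d+1}=1$. The free product $Q*F$ is virtually free, so it is a group of integer matrices. Map $s\in\Sigma_j$ to $f_j^{-1}sf_{j+1}$, and write $\Phi(w)$ for the image of a word $w$. We test that $\Phi(w)=1$, and that no letter of $\Sigma_d$ is immediately followed by a letter of $\Sigma_0$. Inputs of the stated kind pass both tests.

Conversely, suppose that $w$ passes. Erase the elements of $Q$, and read $f_j$ and $f_j^{-1}$ as opening and closing parentheses. An opening parenthesis immediately after $f_j^{-1}$ must be $f_{j+1}$. Hence there is no factor $f_j^{-1}Df_j$ with $D$ well matched, because types increase along consecutive siblings. As the word is trivial in $F$, it reduces to $\epsilon$ by cancellations $f_jf_j^{-1}$ alone. Every maximal sequence of siblings then has types $1,\dots,d$, so $w$ is a tree word.

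For $w=s_0D_1\cdots D_ds_d$ we have
$$\Phi(w)=s_0\,f_1\Phi(D_1)f_1^{-1}\,s_1\cdots f_d\Phi(D_d)f_d^{-1}\,s_d .$$
We claim that if some label of $w$ is nontrivial in $Q$, then $\Phi(w)\ne1$, and in its normal form the first $f$-letter is positive and the last is negative, if there are any. We argue by induction. If all $\Phi(D_j)$ equal $1$, then $\Phi(w)$ is the root label, which must be the nontrivial one. Otherwise delete the factors with $\Phi(D_j)=1$. The remaining factors $f_j\Phi(D_j)f_j^{-1}$ are reduced, and cannot cancel one another because their indices differ. ∎

From now on we may assume that the input is a tree word.

### 3.1 The one-pass algorithm

Fix integers $B\ge2$ and $K$ with $B^K>n$. The boundary after the $i$-th letter has *level* $\ell$, where $B^\ell$ is the largest power of $B$ dividing $i$. The level of a letter is the largest level of a boundary between the first letter of its node and itself. First letters have level $0$. The letters of a node that share a level form a *piece*, so every node has at most $K$ pieces.

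Levels can be computed with $K$ counters. For each $\ell$, keep the minimum number of open nodes since the last boundary of level at least $\ell$, or $0$ if there has been no such boundary. The current node was open at that boundary exactly when its depth is at most this minimum.

---

**Algorithm 1** Checking pieces, with base $B$

For each letter $s$, of level $\ell$, in a node of depth $\delta$:

1. If there is a record for depth $\delta$, append $s$ to its word. Otherwise create a record with depth $\delta$, level $\ell$ and word $s$.
2. If the word of this record is not legal, **reject**.
3. If $s\in\Sigma_d$, delete the record.
4. Delete all records whose level is less than that of the boundary after $s$.

---

**Lemma 2.** *Algorithm 1 rejects exactly when some piece is not legal. It uses space $O(BK\log n)$.*

*Proof.* Step 4 deletes the record of an open node exactly when the next letter of that node will have a higher level. So the records collect the pieces.

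A record of level $\ell$ belongs to a node opened after the last boundary of level greater than $\ell$. For $\ell=0$ there are at most $B$ such nodes. For $\ell\ge1$, the node was open at one of the fewer than $B$ later boundaries of level $\ell$, and has received a letter since. The nodes open at a given boundary are nested, so at most one of them has received a later letter and is still open. Thus there are at most $B$ records of each level. ∎

**Theorem 1.** *Let $R$ be rectangular and $k=\max(2,\kappa_{\rm fin}(R))$. Then $L(R)$ has a one-pass randomized algorithm with space $O(n^{1/k}\log n)$, or $O(\log n)$ if $k=\infty$.*

*Proof.* If $k=\infty$, Lemma 1 suffices. Otherwise we also run Algorithm 1, with $K=k$ and $B=\lfloor n^{1/k}\rfloor+1$. Suppose that $\kappa_{\rm fin}=k$. A forbidden label missed by Lemma 1 is cut at most $k-1$ times, so one of its pieces is not legal.

There remains the case $\kappa_{\rm fin}=1$, where $K=2$. Here we add a fingerprint in the style of [12]. Number the components of the bipartite graph of Section 2. A node with two legal pieces $p,\sigma$ is allowed exactly when $\mathrm{comp}(p)=\mathrm{comp}(\sigma)$.

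Give such a node the key $a(n+1)+\delta$, where $\delta$ is its depth and it opens in the $a$-th window of $B$ letters. These keys are distinct. Modulo a prime of order $n^3$, and for a random $\xi$, add $\mathrm{comp}(p)\,\xi^{\rm key}$ when the first record of the node is deleted. Subtract $\mathrm{comp}(\sigma)\,\xi^{\rm key}$ when the node closes. To recover $a$ at that time, keep for each of the $O(\sqrt n)$ window ends the minimum number of open nodes since then, and take the first window whose minimum is at least $\delta$.

The sum is a polynomial in $\xi$ of degree $O(n^{3/2})$. It is identically zero exactly when all these nodes are allowed. ∎

### 3.2 The two-pass algorithm

**Theorem 2.** *If $\kappa_{\rm fin}(R)=d\ge2$, then $L(R)$ has a randomized algorithm with one forward pass, one reverse pass, and space $O((\log n)^2)$.*

*Proof.* Run the test of Lemma 1. Also run Algorithm 1 with $B=2$, and its mirror image on the reverse pass, giving each boundary the same level in both passes.

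A forbidden label missed by Lemma 1 has cut number $d$, so neither $s_0s_1$ nor $s_1s_2$ is legal. Let $\ell_j$ be the largest level of a boundary between $s_{j-1}$ and $s_j$. If $\ell_2\le\ell_1$, the forward pass has $s_1s_2$ in one piece. Otherwise the reverse pass has $s_0s_1$ in one piece. ∎

## 4 Lower bounds

Fix $k\ge2$ and a forbidden label
$$z=u_0u_1\cdots u_k$$
that is trivial in $G$, where the $u_t$ are nonempty and legal. In particular $d\ge2$. Put $j_t=|u_0\cdots u_{t-1}|$. A *$z$-word* is a tree word with exactly one forbidden label, equal to $z$.

The idea is that an algorithm with space $o(N)$ forgets a typical one of $N$ similar nested nodes. We make it forget a node after $u_0$ by hiding it among $N$ nodes. We make it forget again after $u_1$ by hiding this whole construction among $N$ similar ones, and so on. After $k$ rounds the length is $O(N^k)$.

Suppose that, for infinitely many $n$, a one-pass algorithm separates $L(R)$ from the $z$-words in space $o(n^{1/k})$. All limits below are along these $n$. Set $N=\lfloor\gamma n^{1/k}\rfloor$, for a small constant $\gamma$, and $M=N^{k-1}$.

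We add the input position to the memory state, and send inputs longer than $n$ to a rejecting state. Once its random tape is fixed, the algorithm is a deterministic automaton with a state set $\Omega$, where
$$S:=\log|\Omega|=o(N).$$

**Contexts.** A *context* is a pair of words, its *opening* and its *closing*, such that placing any word of $L(R)$ between them gives a word of $L(R)$. Contexts can be nested. To *close* a context is to concatenate its two parts.

A *cell* is a pair $(p,\sigma)$ of nonempty words with $p\sigma\in R$, and we call $p$ a *prefix*. Let $C$ be the set of cells. Fix $a_0\cdots a_d\in R$. The *spacer* of size $g\ge0$ is the context
$$(A_g,\bar A_g)=\big(a_0^{g+1}a_1,\ \ a_2\cdots a_d\,(a_1\cdots a_d)^g\big).$$
A spacer can host a word and then be used again. Precisely, for $D\in L(R)$,
$$\big(A_{g+1}\,D\,a_2\cdots a_d\,a_1,\ \ \bar A_g\big)\ \text{ is a context.}\tag{1}$$
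A *slot* is a context $(pA_g,\bar A_g\sigma)$, made of a cell and a spacer.

**Units.** We define random sequences of nested slots.

- A *$1$-unit* is one *marked* slot. Its cell is uniform, and independently its spacer has size $g$ with probability $2^{-g-1}$.
- A *$t$-chain* consists of $N$ independent $t$-units, nested in order.
- A *$(t+1)$-unit* is a $t$-chain with one of its units chosen uniformly. The marked slot of the chosen unit is the marked slot of the $(t+1)$-unit, and it receives a new *detour* $U_t$.

To draw $U_t$, take an independent $t$-chain, conditioned on the slot in the same position being the marked slot of its $t$-unit. Let $g'$ be the spacer size in that slot. Let $D_t\in L(R)$ be obtained by closing the nest of all later slots. Then $U_t=A_{g'}D_t\bar A_{g'}$.

When a slot with detours $U_1,\dots,U_t$ is written, $U_l$ is inserted after the $j_l$-th letter of its prefix $p$, for each $l\le t$ with $j_l<|p|$. Its closing is unchanged. A slot written without detours is *plain*.

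The *plan* of a unit or chain consists of all its random choices except the cells of its own slots. The plan includes the detours, and is independent of those cells.

**Blocks.** Take a $k$-unit. It has $M$ slots, with cells $w=(c_1,\dots,c_M)$ and spacer sizes $g=(g_1,\dots,g_M)$. Its marked position $h$ is uniform and independent of $(w,g)$. We make one change to its plan: in each detour $U_1,\dots,U_{k-1}$ of slot $h$, set $g'=g_h+1$. Define
$$O_t=A_{g_h+1}D_t,\qquad T_t=O_t\,a_2\cdots a_d\,a_1\quad(1\le t<k),\qquad T_0=A_{g_h}.$$
Both $U_t$ and $T_t$ begin with $O_t$. By (1), every $T_t$ can replace the spacer opening of slot $h$.

Write $w=(x,c_h,y)$. Let $X(x)$ be the opening of the slots before $h$, with their detours. Let $Y(y)$ be the plain opening of the slots after $h$. Let $(E(w),\bar E(w))$ be the context with all $M$ slots plain.

A *variant* of a cell $(p,\sigma)$ is formed in three steps:

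1. Take any $\tilde p$ with $\tilde p\sigma\in R$.
2. Between each two consecutive letters, insert nothing or one of $U_1,\dots,U_{k-1}$.
3. Append one of $T_0,\dots,T_{k-1}$.

There are $O(1)$ ways to make these choices. A *block* is a context with closing $\bar E(w)$. With probability $1/2$ its opening is $E(w)$. Otherwise its opening is $X(x)\,v\,Y(y)$, where $v$ is a variant of $c_h$ formed by a uniformly random choice among those ways.

The hard instance consists of $N$ independent blocks, nested and closed. By induction a $t$-unit has expected length $O(N^{t-1})$, so the instance has expected length $O(N^k)$.

### 4.1 Information cost

Choose $i\in[N]$ uniformly. Let $\omega$ consist of the random tape, $i$, and the first $i-1$ blocks. For any word $W$, let $\mathsf K(W)$ be the distribution of the state after reading, in order:

- the openings of those $i-1$ blocks;
- the word $W$;
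- the closed nest of $N-i$ fresh random blocks.

Let $\theta$ consist of $\omega$ and the plan of block $i$. The notation of the preceding subsection now refers to that block. Given $\theta$, consider the spaces
$$\mathcal P=\ell^2(C^{h-1}),\qquad\mathcal F=\ell^2(C^{M-h}\times\Omega),$$
which represent the past and the future. For a word $v$ and a prefix $p$, define unit vectors in $\mathcal P\otimes\mathcal F$ by
$$[v](x;y,m)=\sqrt{|C|^{1-M}\,\mathsf K\big(X(x)\,v\,Y(y)\big)(m)},$$
$$\Psi_p(x;y,m)=\sqrt{|C|^{1-M}\,\mathsf K\big(E(x,(p,\sigma),y)\big)(m)}.$$
The second vector does not depend on the choice of $\sigma$.

We write $\alpha\approx\beta$ when $\mathbb E_\theta\|\alpha-\beta\|\to0$. Here we use the Euclidean norm for vectors and the trace norm for density matrices. We also use the standard inequalities
$$\mathrm{TV}(\mu,\nu)^2\le\|\sqrt\mu-\sqrt\nu\|^2\le2\,\mathrm{TV}(\mu,\nu).\tag{2}$$

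The first lemma says that the algorithm forgets how a block was written.

**Lemma 3.** *If $v$ is a variant of $(p,\sigma)$, then $[v]\approx\Psi_p$.*

*Proof.* Fix the random tape. Let $B_l$ denote all the random choices in block $l$, let $\bar E_l$ be its closing, and let $Z$ be the state after all $N$ openings. By the chain rule,
$$\sum_l I(B_l:Z\mid B_{<l},\bar E_1,\dots,\bar E_N)\le S.$$
Let $Z_l$ be the state after the blocks beyond $l$ have been closed. It is a function of $Z$ and $\bar E_{>l}$, and $\bar E_{>l}$ is independent of $B_{\le l}$. Hence $I(B_l:Z_l\mid B_{<l},\bar E_l)$ is at most the $l$-th summand, and its average over $l$ is at most $S/N$.

By Pinsker's inequality, $\mathsf K(\text{opening of block }i)$ is within expected distance $o(1)$ of a distribution determined by $\omega$ and $\bar E_i$. Now condition on $c_h=(p,\sigma)$, and on either the plain opening or the variant $v$. Each of these two events has constant probability and is independent of $(\theta,x,y)$. They give the same closing. The triangle inequality and (2) finish the proof. ∎

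The second lemma says that a change of prefix can be absorbed into the past, whatever comes next. Operators on $\mathcal P$ act as the identity on $\mathcal F$.

**Lemma 4.** *Let $1\le t<k$, and let $p,\tilde p$ be prefixes. Let $e,\tilde e$ be these prefixes written with the detours $U_1,\dots,U_{t-1}$. There is a permutation matrix $\Pi$ on $\mathcal P$, depending on $\theta$, such that*
$$\mathbb E_\theta\ \sup_v\big\|\Pi\,[e\,O_t\,v]-[\tilde e\,O_t\,v]\big\|\to0 .$$

*Proof.* Given $\theta$, let $f(x)$ and $\tilde f(x)$ be the states after the first $i-1$ block openings followed by $X(x)\,e\,O_t$ and by $X(x)\,\tilde e\,O_t$, respectively. Let $\delta(\theta)$ be the total variation distance between their distributions for uniform $x$. We show that $\mathbb E\,\delta\to0$.

First leave the spacer sizes in the detours of slot $h$ unchanged, so that $O_t=A_{g'}D_t$. Consider the $t$-chain containing slot $h$. Replace everything after the cell $c_h$ in that chain by the spacer and slots used to draw $U_t$. By construction, the result is distributed as a $t$-chain, independent of what precedes it. Moreover, $h$ is the marked slot of one of its units, whose index is uniform and independent of the chain.

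Let $Z$ be the state after the opening of this chain. Condition on $\omega$, on the position of the chain, and on the plan of the chain and of the slots before it. The cells of its units are independent, so the chain rule in reverse order gives
$$\sum_{l=1}^N I(\text{cells of unit }l:Z\mid\text{cells of later units})\le S.$$
Conditioning also on the cells after $c_h$ in its own unit, and discarding those before it, we obtain $I(c_h:Z\mid\theta)\le S/N$. Here the cells after $c_h$ are part of $U_t$, and hence of $\theta$. The remaining components of $\theta$ are irrelevant to $(c_h,Z)$.

The state after $O_t$ is a function of $Z$ and $\theta$. Since $c_h$ is uniform on a fixed finite set, Pinsker's inequality gives $\mathbb E\,\delta\to0$.

We now restore the changed spacer sizes. For each fixed integer $a\ge0$, consider the event that $g_h=a$ and all $k-1$ detour spacers of slot $h$ have size $a+1$. Its probability is positive and independent of $n$. So $\mathbb E\,\delta\to0$ conditioned on this event too. Averaging over $a$, by dominated convergence, gives the claim for the distribution of blocks.

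Finally, match the fibres of $f$ and $\tilde f$ as far as possible. This gives a permutation $\tau$ of $C^{h-1}$ with $\tilde f(x)=f(\tau(x))$ outside a fraction $\delta$ of the points. Put $(\Pi\psi)(x)=\psi(\tau(x))$. For every $v$, the two vectors in the statement agree outside these points, so their squared distance is at most $2\delta$. ∎

Taking $t=1$ and using $T_1$, Lemmas 3 and 4 give
$$\Pi\,\Psi_p\approx\Psi_{\tilde p}.\tag{3}$$

### 4.2 From information cost to the group

Let $\rho_p$ and $\varphi_p$ be the reduced density matrices of $\Psi_p$ on $\mathcal P$ and on $\mathcal F$. By (3), $\varphi_p\approx\varphi_{\tilde p}$. We need the same conclusion for the past.

Write $H$ for von Neumann entropy. For density matrices $(\rho_c)_{c\in C}$ with average $\bar\rho$, put $\chi(\rho)=H(\bar\rho)-\mathbb E_cH(\rho_c)$. We use two standard facts, both independent of the dimension.

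- The Alicki–Fannes inequality [1] implies that $\chi(\rho)\le\log|C|$ tends to $0$ uniformly as $\max_c\|\rho_c-\bar\rho\|_1\to0$.
- The quantum Pinsker inequality gives $\mathbb E_c\|\rho_c-\bar\rho\|_1^2\le2\chi(\rho)$.

**Lemma 5.** *For all prefixes $p,\tilde p$, we have $\rho_p\approx\rho_{\tilde p}$.*

*Proof.* Index the reduced states by cells, through their prefixes. They depend only on $\omega$, $g$ and $h$. Fix $\omega$ and $g$, and consider the unit vector
$$|C|^{-M/2}\sum_{w\in C^M}|w\rangle\otimes\sqrt{\mathsf K(E(w))}.$$
Let $\eta_h$ be the entropy of its first $h$ cells, so that $\eta_0=0$. Its component with a given cell at position $h$ is, after normalization, the corresponding $\Psi_p$.

The two parts of a pure state have the same entropy. Therefore, at position $h$,
$$\eta_{h-1}=H(\bar\rho),\qquad\eta_h=H(\bar\varphi),\qquad H(\rho_c)=H(\varphi_c).$$
It follows that $\chi(\varphi)-\chi(\rho)=\eta_h-\eta_{h-1}$. Summing over $h$,
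$$\sum_h\chi(\rho)=\sum_h\chi(\varphi)-\eta_M\le\sum_h\chi(\varphi).$$
The marked position is uniform and independent of $(\omega,g)$. So $\mathbb E_\theta\chi(\rho)\le\mathbb E_\theta\chi(\varphi)$, and the latter tends to $0$ by (3) and the first fact. The second fact completes the proof. ∎

**Theorem 3.** *Let $k\ge2$. Suppose that a forbidden label $z$ is trivial in $G$ and is a concatenation of $k+1$ nonempty legal words. Then every one-pass randomized algorithm that separates $L(R)$ from the $z$-words uses space $\Omega(n^{1/k})$.*

*Proof.* We derive a contradiction from the algorithm assumed above.

For $1\le t\le k$, choose a prefix $p_t$, necessarily of length $j_t$, such that $p_tu_t$ begins a word of $R$. In particular $p_ku_k\in R$. Put $p_0=\epsilon$. For $0\le t<k$, let $z_t$ be the word $p_tu_tu_{t+1}\cdots u_{k-1}$, with $U_l$ inserted after its $j_l$-th letter for each $1\le l<k$, and with $T_0$ appended.

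*Correctness separates two vectors.* Set $c_h=(p_k,u_k)$ in block $i$. With the opening $E(w)$, the whole input is in $L(R)$. With the opening $X(x)\,z_0\,Y(y)$, it is a $z$-word. Both inputs have expected length $O(N^k)$, which is at most $n/100$ if $\gamma$ is small enough. Their acceptance probabilities therefore differ by at least $1/4$.

Given $(\theta,x,y)$, the two inputs end with the same word after the point at which $\mathsf K$ is measured. By (2),
$$\mathbb E_\theta\big\|[z_0]-\Psi_{p_k}\big\|\ge1/4.$$
This norm is bounded, so it is at least $1/8$ with probability bounded away from zero.

Lemmas 3–5 concern finitely many error terms. By Markov's inequality, we can fix one $\theta$ for each $n$ so that all these errors tend to $0$, while
$$\big\|[z_0]-\Psi_{p_k}\big\|\ge1/8.\tag{4}$$
From now on, $\approx$ means that the distance tends to $0$ along this sequence.

*A group of operators.* Fix one prefix, and denote its vector and its past density matrix by $\Psi$ and $\rho$. Let $\mathcal U$ be the group of sequences of unitaries $V$ on $\mathcal P$ with $V\rho V^*\approx\rho$. Let $\mathcal N$ be the subgroup of those with $V\Psi\approx\Psi$. This subgroup is normal. Indeed, for $V\in\mathcal N$ and $W\in\mathcal U$,
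$$\|(V-I)W\Psi\|^2=\operatorname{tr}\big((V-I)^*(V-I)W\rho W^*\big)\le\|(V-I)\Psi\|^2+4\|W\rho W^*-\rho\|_1\to0 .$$
Let $\Gamma=\mathcal U/\mathcal N$. Two elements $V,V'$ of $\mathcal U$ have the same class exactly when $V\Psi\approx V'\Psi$.

By (3) and Lemma 5, each prefix $p$ determines a class $\lambda_p\in\Gamma$, whose members take $\Psi$ approximately to $\Psi_p$. Likewise, for any sequence of unitaries $\Pi$,
$$\Pi\Psi_p\approx\Psi_{\tilde p}\quad\Longrightarrow\quad\Pi\in\mathcal U\ \text{ and its class is }\ \lambda_{\tilde p}\lambda_p^{-1}.\tag{5}$$

*A homomorphism from $G$ to $\Gamma$.* Put $\lambda_\epsilon=1$, and $\lambda_r=1$ for $r\in R$. We claim that when $ps$ begins a word of $R$, the element $\lambda_p^{-1}\lambda_{ps}$ depends only on the letter $s$. There are three cases.

- If $s\in\Sigma_0$, then $p=\epsilon$.
- If $s\in\Sigma_d$ and $ps,\tilde ps\in R$, then $\tilde pT_0$ is a variant of both $(p,s)$ and $(\tilde p,s)$. Lemma 3 gives $\lambda_p=\lambda_{\tilde p}$.
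- Otherwise, suppose that $ps$ and $\tilde ps$ are prefixes. Take $\Pi$ from Lemma 4 for $p,\tilde p$ and $t=1$. Both $T_1$ and $U_1sT_0$ begin with $O_1$. So Lemma 3 gives $\Pi\Psi_p\approx\Psi_{\tilde p}$ and $\Pi\Psi_{ps}\approx\Psi_{\tilde ps}$, with the same $\Pi$. By (5), $\lambda_{\tilde p}\lambda_p^{-1}=\lambda_{\tilde ps}\lambda_{ps}^{-1}$, which rearranges to the claim.

Call this element $\pi(s)$, and extend $\pi$ multiplicatively. The product telescopes, so $\pi(p)=\lambda_p$ for every prefix and $\pi(r)=1$ for $r\in R$. Thus $\pi$ is a homomorphism on $G$, and $\pi(z)=1$.

*The forbidden node.* For $1\le t<k$, let $\Pi_t$ be given by Lemma 4 with parameter $t$, for $p=p_t$ and $\tilde p=p_{t-1}u_{t-1}$. Both prefixes have length $j_t$. Continuing with $T_t$, and using Lemma 3 and (5), we find that the class of $\Pi_t$ is
$$\pi(p_{t-1}u_{t-1})\,\pi(p_t)^{-1}.$$
The words $z_t$ and $z_{t-1}$ begin with these two prefixes, written with $U_1,\dots,U_{t-1}$. They have the same remainder, which begins with $O_t$. Hence $\Pi_t[z_t]\approx[z_{t-1}]$.

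The last word $z_{k-1}$ is a variant of a cell with prefix $p_{k-1}u_{k-1}$. By Lemma 3,
$$[z_0]\approx\Pi_1\cdots\Pi_{k-1}\,\Psi_{p_{k-1}u_{k-1}}.$$
The right side is approximately the image of $\Psi$ under an element of $\mathcal U$ whose class is
$$\Big(\prod_{t=1}^{k-1}\pi(p_{t-1}u_{t-1})\,\pi(p_t)^{-1}\Big)\,\pi(p_{k-1}u_{k-1})=\pi(u_0\cdots u_{k-1})=\pi(u_k)^{-1}=\lambda_{p_k}.$$
Here we used $\pi(z)=1$ and $\pi(p_ku_k)=1$. So $[z_0]\approx\Psi_{p_k}$, contradicting (4). ∎

### 4.3 Several forward passes

**Theorem 4.** *Under the hypothesis of Theorem 3, every randomized algorithm with $P$ forward passes and space $s$ that separates $L(R)$ from the $z$-words satisfies $P(s+\log n)=\Omega(n^{1/(k+1)})$.*

*Proof.* Let $S=O(P(s+\log n))$ bits suffice to hold one state, with its input position, for each pass.

There are distributions $\mu_1$ on $L(R)$ and $\mu_0$ on $z$-words, supported on lengths $O(S^k)$, that no one-pass algorithm with space $S$ distinguishes with advantage more than $1/10$. Otherwise the minimax theorem and a constant number of parallel repetitions would contradict Theorem 3.

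Put $J=100S$, and consider the input
$$a_0D_1a_1\ a_0D_2a_1\cdots a_0D_Ja_1\ (a_2\cdots a_d)^J,$$
where the $D_l$ are independent samples from $\mu_1$. Its length is $O(S^{k+1})$. Suppose that this bound is at most $n$.

Fix the random tape, and let $Z$ be the tuple of states at the ends of the $P$ passes. Choose $i\in[J]$ uniformly and condition on $D_{<i}$. Define
$$q_\zeta(D)=\Pr[Z=\zeta\mid D_i=D],\qquad\bar q_\zeta=\mathbb E_{\mu_1}q_\zeta .$$
The first definition also makes sense for a $z$-word $D$. By the chain rule and Pinsker's inequality, averaging over $i$ and $D_{<i}$,
$$\mathbb E\sum_\zeta\mathbb E_{\mu_1}\min(q_\zeta,\bar q_\zeta)\ge1-\sqrt{S/J}=9/10 .$$

For fixed $\zeta$, run all passes in parallel, starting each pass after the first from the state that $\zeta$ specifies. We have $Z=\zeta$ exactly when every pass ends as $\zeta$ specifies. So $q_\zeta(D)$ is a function of the $P$ states reached just after $D$. When $\bar q_\zeta>0$, the ratio $\min(q_\zeta,\bar q_\zeta)/\bar q_\zeta$ is therefore the acceptance probability of a one-pass algorithm on $D$ with space $S$. This gives
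$$\min\big(\mathbb E_{\mu_0}q_\zeta,\ \bar q_\zeta\big)\ge\mathbb E_{\mu_0}\min(q_\zeta,\bar q_\zeta)\ge\mathbb E_{\mu_1}\min(q_\zeta,\bar q_\zeta)-\bar q_\zeta/10 .$$

Summing over $\zeta$, we see that drawing $D_i$ from $\mu_0$ changes the distribution of $Z$ by at most $1/5$ on average. But it turns the input into a $z$-word, so correctness requires a change of at least $1/3$. Hence $n=O(S^{k+1})$. ∎

### 4.4 The classification

**Theorem 5.** *Let $L(R)$ be a bracket language, and consider its randomized one-pass space complexity.*

1. *If $R$ is not rectangular, the complexity is $\Theta(n)$.*
2. *If $R$ is rectangular, it is $\Omega\big(n^{1/\max(2,\kappa)}\big)$ and $O\big(n^{1/\max(2,\kappa_{\rm fin})}\log n\big)$, where $n^{1/\infty}=1$.*

*In particular, suppose that $R$ is rectangular and $G$ is residually finite. If no forbidden label is trivial in $G$, the complexity is $O(\log n)$. Otherwise it is $n^{1/k}$ up to a logarithmic factor, with $k=\max(2,\kappa)\le d$.*

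*Proof.* Suppose that $p\sigma,p\sigma',p'\sigma\in R$ and $p'\sigma'\notin R$. As in [3, 9], we encode set disjointness. Alice writes $p'$ for each element of her set and $p$ for each other element. Bob then writes $\sigma'$ or $\sigma$ in the same way, in reverse order. The result is in $L(R)$ exactly when the sets are disjoint, and deciding this needs linear communication [8]. A stack gives the matching upper bound.

For rectangular $R$, apply Theorems 1 and 3. If $\kappa=1$, then $d\ge2$ by Section 2, so one of the two legal pieces can be split again and Theorem 3 applies with $k=2$. ∎

**Corollary 1.** *For every $k\ge2$ there is a DTD, with at most $k$ children per element, whose valid documents form a visibly pushdown language with the following randomized space complexity:*

- *$\Omega(n^{1/k})$ and $O(n^{1/k}\log n)$ with one pass;*
- *$\Omega(n^{1/(k+1)}/P)-O(\log n)$ with $P$ forward passes;*
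- *$O((\log n)^2)$ with one forward and one reverse pass.*

*The lower bounds hold even if the document is promised to be well-formed.*

*Proof.* Take the vertices of the graph in Proposition 1 as element names. An element $o$ of layer $0$ has children $x_1,\dots,x_k$, where $o\to x_1\to\cdots\to x_k\to o$ must be a cycle in $R_k$. An element of any other layer has either no child or one child of layer $0$. A separate root element has the same rule.

Encode the edges $o\to x_1$, $x_j\to x_{j+1}$ and $x_k\to o$ by the tag pairs
$$\langle o\rangle\langle x_1\rangle,\qquad\langle/x_j\rangle\langle x_{j+1}\rangle,\qquad\langle/x_k\rangle\langle/o\rangle .$$
The valid documents are exactly the encodings of words of $L(R_k)$, enclosed in the root tags. Encoding and decoding take constant space in either direction. Since $z$ is a cycle, the encodings of $z$-words are well-formed. The bounds now follow from Proposition 1 and Theorems 1–4. ∎
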